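\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\avg}[1]{\left\langle{#1}\right\rangle}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Sharp freezing transition in minority games with adaptive trend-followers and contrarians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate rigorously the transition between the trend-following and the contrarian regime of on-line minority games with non-linear payoff, for any number of strategies and any initial condition. Consider the payoff $A-\epsilon A^3$, with many agents and a large fixed number $\alpha$ of information patterns per agent. We prove that all agents freeze almost surely if $\epsilon<1/3-O(\alpha^{-1/2})$, and that this is impossible if $\epsilon>1/3+O(\alpha^{-1/2})$. We also obtain the predictability in both regimes, for all payoffs of at most linear growth and for the cubic one when $\alpha$ greatly exceeds the number of agents. For the threshold payoff the transition lies at $\eta\simeq1.538$, rather than at the value $1.41$ found in simulations.
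\end{abstract}

\maketitle

Stylized market models are useful when their collective regimes can be traced back to the rules followed by single traders. The minority game \cite{CZ}, whose agents act as contrarians, is the best understood example. Its stationary states have been computed with replicas and generating functionals \cite{MCZ,HC}. The same methods apply to the majority game, whose agents follow trends \cite{KM}, and to mixtures of the two \cite{DGM}. In these solutions the payoff is linear in the excess demand $A$, and no agent ever changes character.

De Martino, Giardina, Marsili and Tedeschi \cite{DGMT} removed this restriction with a payoff $A-\epsilon A^3$, which rewards {\em trend-followers} when $A$ is small and {\em contrarians} when it is large. With two strategies per agent and many information patterns, their simulations show a sharp transition at $\epsilon_c\simeq0.37$, and a Gaussian approximation led them to the estimate $1/3$. For a piecewise linear payoff with threshold $\eta$, studied further in \cite{TDG}, they reported $\eta_c\simeq1.41$. Non-linear payoffs had been treated in a Gaussian approximation in \cite{MC}. The most complete theory is that of Papadopoulos and Coolen \cite{PC}, who derived generating functional equations for the batch game with two strategies and any odd payoff. Their stationary solution gives detailed predictions, including complete freezing when a certain response function signals positive feedback. It rests on time-translation invariance, on an ansatz for the fast fluctuations and, in the frozen phase, on a Maxwell construction. To our knowledge it has not been proved that the dynamics reaches such states, or where it ceases to do so.

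Here we settle the position of the transition for the original on-line process, with no closure and no assumption of stationarity. The results hold at finite size, for any number of strategies and from every initial condition. The main step is a proof that the market freezes completely although its noise never decays. It combines an energy function of Hopfield type \cite{Hop,KM} with the observation that short sequences of information patterns can steer the valuations in any direction.

The model is defined as follows. Each of $N$ agents owns $S\geq2$ strategies. Strategy $g$ of agent $i$ prescribes the bid $a_{ig}^\mu=\pm1$ under the information $\mu\in\{1,\ldots,P\}$, where $P=\alpha N$. These signs are independent, unbiased and quenched, and for each $\mu$ they form a vector $a^\mu\in\mathbb{R}^{NS}$. A {\em profile} $s=(g_1,\ldots,g_N)$ lists the strategies in use, and $e_s\in\{0,1\}^{NS}$ is its indicator vector. It produces the excess demands
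\begin{equation}
A^\mu(s)=N^{-1/2}\,a^\mu\cdot e_s .
\end{equation}
In round $t$ every agent selects a strategy with the largest valuation $p_{ig}(t)$, which defines $s(t)$. Ties may be broken in any way. Then $\mu(t)$ is drawn uniformly and independently of the past, and
\begin{equation}\label{dyn}
p(t+1)=p(t)+a^{\mu(t)}F[A(t)],
\end{equation}
with $A(t)=A^{\mu(t)}(s(t))$. The two payoffs of \cite{DGMT} are
\begin{align}
F(A)&=A-\epsilon A^3,\label{cubic}\\
F(A)&=A\,{\rm sign}(\eta-|A|).\label{step}
\end{align}

Brackets denote time averages over $0\leq t<T$, an over-line the average over $\mu$, and $\E$ the average over the strategies. The volatility is $\sigma^2=\avg{A^2}$ and the predictability is $H=\ovl{\avg{A|\mu}^2}$. Our statements about them apply to every limit point as $T\to\infty$. An agent is {\em frozen} if one of its valuations exceeds all the others by an amount tending to infinity. The fraction of frozen agents is $\phi$, and the market {\em freezes} if $\phi=1$.

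In profile $s$ the mean increment of $p$ is $v(s)/\sqrt N$, where
\begin{equation}\label{v}
v(s)=\sqrt N\;\ovl{a^\mu F[A^\mu(s)]}.
\end{equation}
We call $s$ {\em stable} if $v_{ig_i}(s)>v_{ih}(s)$ for all $i$ and all $h\neq g_i$. Unused strategies are independent of $A^\mu(s)$, and the $N$ used ones enter it symmetrically. Hence
\begin{equation}\label{c}
\E\,v(s)=c_N\,e_s,\qquad c_N=\E[AF(A)],
\end{equation}
where $\sqrt N A$ is a sum of $N$ random signs. Since $\E A^4=3-2/N$, the payoff (\ref{cubic}) has
\begin{equation}
c_N=1-\frac{\epsilon}{\epsilon_N},\qquad \epsilon_N=\frac{N}{3N-2}.
\end{equation}

We prove three statements. Each holds for {\em typical} strategies, meaning with probability at least $1-C/N$. Given such strategies, it holds for every $p(0)$, almost surely in the information sequence. The positive constants $C,\kappa,\alpha_0,N_0$ and those implied by $O(\cdot)$ depend only on $S$, and in (III) on $L$. In the proofs $C$ may change from line to line.

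{\bf (I)} {\em Take the payoff (\ref{cubic}), $N\geq N_0$ and $\alpha\geq\alpha_0$. If
\begin{equation}\label{below}
0\leq\epsilon\leq\epsilon_N-C/\sqrt\alpha,
\end{equation}
the market freezes, and $\sigma^2=H=1+O(\alpha^{-1/2})$. If
\begin{equation}\label{above}
\epsilon\geq\epsilon_N+C/\sqrt\alpha,
\end{equation}
it does not freeze, and more than $\kappa\gamma^{4/3}N^{2/3}$ agents change strategy infinitely often, where $\gamma=1/\epsilon_N-1/\epsilon$.}

{\bf (II)} {\em For the same payoff, the same $N$ and $\alpha$, and any $\epsilon\geq0$, the market freezes with positive probability if and only if a stable profile exists.}

{\bf (III)} {\em Let $F$ be any function with $|F(x)|\leq L(1+|x|)^3$, let $\alpha\geq1$, and put
\begin{equation}
\delta=\frac1{\sqrt\alpha}+\frac{\Lambda}{\alpha},\qquad
\Lambda=\sup_{|x|\leq\sqrt N}\frac{|F(x)|}{1+|x|}.
\end{equation}
Then $\sigma^2=1+O(\alpha^{-1/2})$. If $c_N>0$,
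\begin{equation}\label{Hplus}
H=1+O(\alpha^{-1/2}+\delta/c_N).
\end{equation}
If $c_N<0$,
\begin{equation}\label{Hminus}
H=\frac1S+O\Big(\alpha^{-1/2}+\frac{\delta^2}{c_N^2}\Big),\quad
\phi=O\Big(\frac{\delta^2}{c_N^2}\Big).
\end{equation}}

By (I), when $N\to\infty$ at fixed $\alpha$ the probability of freezing drops from one to zero within a distance $O(\alpha^{-1/2})$ of $\epsilon=1/3$. Thus $\epsilon_c=1/3$ exactly as $\alpha\to\infty$, for every $S$. Inside that window, (II) shows that whether freezing is possible is a static question, which does not depend on the initial condition. The first half of (I) also holds for any continuously differentiable payoff with $|F'(x)|\leq L(1+x^2)$ and $c_N\geq C/\sqrt\alpha$, with constants depending on $F$.

Statement (III) needs no monotonicity, symmetry or continuity of $F$. For payoffs of at most linear growth $\Lambda$ is bounded, so one may let $N\to\infty$ first and $\alpha\to\infty$ afterwards. If $F$ is piecewise continuous, $H$ then jumps from $1$ to $1/S$ where $\E[ZF(Z)]$ changes sign, $Z$ being a standard Gaussian. This proves the criterion suggested by the large-$\alpha$ limit of the response function in \cite{PC}. For the payoff (\ref{step}) it reads $\E[Z^2;|Z|<\eta_c]=1/2$. So $\eta_c^2$ is the median of the $\chi^2$ law with three degrees of freedom, and
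\begin{equation}
\eta_c\simeq1.538 .
\end{equation}
For the payoff (\ref{cubic}) one has $\Lambda=O(N)$, and the same jump occurs at $\epsilon=1/3$ if $N\to\infty$ with $\alpha/N\to\infty$. It also occurs there if the payoff is held constant beyond a level $|A|=A_*$ with $1\ll A_*\ll\sqrt\alpha$, whatever the ratio $\alpha/N$.

These values can be reconciled with the simulations of \cite{DGMT}, which kept $\alpha N^2=16000$, so that large $\alpha$ meant small $N$. For instance, $\alpha\simeq50$ corresponds to $N=18$. There $\epsilon_N\simeq0.346$ and $\alpha^{-1/2}\simeq0.14$, so an apparent threshold of $0.37$ is not surprising. At the same size the binomial law gives $\E[A^2;|A|<\sqrt2]\simeq0.29$ and $\E[A^2;|A|\leq\sqrt2]\simeq0.57$. For (\ref{step}), $c_{18}$ therefore changes sign exactly at $\eta=\sqrt2$. This suggests that the reported $1.41$ reflects the discreteness of $A$.

The proofs use estimates that are uniform over all profiles, so that it does not matter which ones the dynamics selects. Consider a family of at most $e^{KN}$ functions $X$ of a single vector $a^\mu$, with $K$ a constant and $\alpha\geq1$. Suppose that $\E|X|^k\leq k!\,Kb^{k-2}$ for all $k\geq2$. Bernstein's inequality \cite{BLM} states that $|\ovl X-\E X|$ exceeds $2\sqrt{Kx/P}+bx/P$ with probability at most $2e^{-x}$. Taking $x=(K+1)N$, we find that typically
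\begin{equation}\label{two}
|\ovl X-\E X|\leq C(\alpha^{-1/2}+b/\alpha)
\end{equation}
for the whole family.

We also need a one-sided version. Suppose only that $\E X^2\leq K$ and $X\leq M$, where $M\geq0$ is common to the family and $\E M^4\leq K$. Put $\lambda=\alpha^{-1/2}$ and $Y=\min(X,1/\lambda)$, so that $X\leq Y+\lambda M^2$. Since $e^y\leq1+y+y^2$ for $y\leq1$, we have $\E e^{\lambda Y}\leq\exp(\lambda\E X+\lambda^2K)$. Hence $\ovl Y>\E X+(2K+1)\lambda$ has probability at most $e^{-(K+1)N}$. Chebyshev's inequality gives $\ovl{M^2}\leq C$ with probability at least $1-C/P$. So typically, for the whole family,
\begin{equation}\label{one}
\ovl X\leq\E X+C/\sqrt\alpha .
\end{equation}

For a unit vector $u$, both $u\cdot a^\mu$ and $A^\mu(s)$ have $k$-th absolute moment at most $k^{k/2}$ for $k\geq2$. The unit sphere has a $1/4$-net of at most $9^{NS}$ points, and on it the norms of vectors and symmetric matrices are attained up to a factor $2$ \cite{Ver}. Applying (\ref{two}) to $X=(u\cdot a^\mu)^2$ with $u$ in the net gives
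\begin{equation}\label{cov}
\big\|\,\ovl{a^\mu(a^\mu)^{\sf T}}-\mathbb{I}\,\big\|\leq C/\sqrt\alpha .
\end{equation}
In particular $\ovl{A^\mu(s)^2}=1+O(\alpha^{-1/2})$ for all $s$. In a frozen market both $\sigma^2$ and $H$ equal this average, which gives the values in (I).

We now prove that the market freezes under (\ref{below}). The first ingredient is the energy
\begin{equation}
W(s)=N\,\ovl{G[A^\mu(s)]},\qquad G'=F.
\end{equation}
Let $s'$ be obtained from $s$ by moving agent $i$ from $g_i$ to $h\neq g_i$, and let $\Delta=(a_{ih}^\mu-a_{ig_i}^\mu)/\sqrt N$. Then
\begin{gather}
W(s')-W(s)=v_{ih}(s)-v_{ig_i}(s)+\ovl X,\nonumber\\
X=N[G(A+\Delta)-G(A)-\Delta F(A)],
\end{gather}
with $A=A^\mu(s)$. As $\E W(s')=\E W(s)$, Eq.~(\ref{c}) gives $\E X=c_N$. As $N\Delta^2\leq4$, Taylor's formula gives $|X|\leq C(1+A^2)$. Thus (\ref{two}) applies with bounded $b$ to the at most $NS^{N+1}$ triples $(s,i,h)$. Under (\ref{below}) all the $\ovl X$ are positive, and so
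\begin{equation}\label{up}
v_{ih}(s)\geq v_{ig_i}(s)\quad\Longrightarrow\quad W(s')>W(s).
\end{equation}
Only $F'$ enters this estimate, which is why the cubic growth does no harm. However, $W$ need not increase along (\ref{dyn}), since agents can switch against their drift, and many can switch at once.

The second ingredient deals with this. Let $V$ be the space of vectors $u$ with $\sum_gu_{ig}=0$ for every $i$. We claim that typically, for $N\geq N_0$, $\alpha\geq\alpha_0$ and any $\epsilon\geq0$, for every $s$ and every non-zero $u\in V$ there is a $\mu$ with
\begin{equation}\label{span}
F[A^\mu(s)]\;u\cdot a^\mu>0 .
\end{equation}

Fix $s,u,\mu$, and an interval $(x_0-2d,x_0+2d)$ on which $F$ is non-zero and has constant sign. For (\ref{cubic}) two choices cover all $\epsilon$: one inside $(0,\sqrt2)$ for $\epsilon\leq1/2$, and one inside $(\sqrt2,\infty)$ otherwise. Let $J$ be the set of agents whose $S$ strategies agree on $\mu$. Write $A^\mu(s)=A'+A''$, where $A'$ comes from $J$, and consider the event
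\begin{equation}
{\cal E}=\{|A'-x_0|<d,\ |A''|<d,\ u\cdot a^\mu\neq0\}.
\end{equation}
Reverse all the entries $a_{ig}^\mu$ with $i\notin J$. This preserves the law of $a^\mu$, the set $J$ and $A'$. It reverses $A''$, and also $u\cdot a^\mu$, to which the agents in $J$ contribute nothing. So it maps ${\cal E}$ to itself without changing the sign of $F$. Hence (\ref{span}) has probability at least ${\rm Prob}({\cal E})/2$.

Now pick $u_{ih}\neq0$ and condition on all agents other than $i$. Flipping $a_{ih}^\mu$ changes $u\cdot a^\mu$, which is therefore non-zero with conditional probability at least $1/2$. Agent $i$ shifts $A'$ and $A''$ by at most $N^{-1/2}$. The contribution of the others to $(A',A'')$ has a law independent of $s$ and $u$. It converges to that of two independent centred Gaussians, with variances $2^{1-S}$ and $1-2^{1-S}$. So for $N\geq N_0$ the probability of (\ref{span}) is at least a constant $q>0$.

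To treat all $u$ at once we use the following theorem \cite{BEHW}. In a family of sets of Vapnik--Chervonenkis dimension at most $n$, the probability that $P\geq\max(n,8/q)$ independent samples miss some set of measure at least $q$ is at most $2(2eP/n)^n2^{-qP/2}$. Our samples are the vectors $F[A^\mu(s)]a^\mu$, and our sets are half-spaces through the origin, so $n=NS$. Summing over $s$, the claim fails with probability at most
\begin{equation}
2S^N(2e\alpha/S)^{NS}\,2^{-q\alpha N/2},
\end{equation}
which is less than $e^{-N}$ for $\alpha\geq\alpha_0$.

Fix strategies for which the claim holds. The quantities introduced in the rest of this argument may depend on them and on $N$, but not on the state of the game. Only the projection $y$ of $p$ on $V$ affects the choices. Its steps are the projections $z^\mu(s)$ of $a^\mu F[A^\mu(s)]$, and we let $\ell$ be their maximal length. By compactness there is an $\omega>0$ such that $\max_\mu u\cdot z^\mu(s)\geq\omega$ for all $s$ and all unit $u\in V$. If a target in $V$ is at distance $x\geq R=\ell^2/\omega$ from $y$, some pattern brings the squared distance down to at most
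\begin{equation}
x^2-2\omega x+\ell^2\leq x^2-\ell^2 .
\end{equation}
Each pattern is drawn with probability $1/P$. So, with probability at least $P^{-x^2/\ell^2}$, the process comes within $R$ of the target in at most $x^2/\ell^2$ rounds.

Call $y_{ig_i}-y_{ih}$, for $h\neq g_i$, the {\em margins} of $s$. While they are all positive the profile is $s$, and they perform random walks with steps at most $2\ell$. Call a margin {\em safe} if its drift is positive, that is if $v_{ig_i}(s)>v_{ih}(s)$. There are finitely many such walks, each almost surely bounded below. So we can choose $D>0$ such that for every $s$, starting from margins at least $D$, all safe walks stay positive forever with probability at least $1/2$.

Suppose that all margins of some $s$ are at least $-2\ell$. Take as target $y$ plus the projection of $(D+2\ell+2R)e_s$, which is at a bounded distance. Within $R$ of it all margins of $s$ are at least $D$. Such a point is therefore reached with a probability $p_*>0$ that does not depend on $y$. From there, two cases arise.

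If $s$ is stable, then with probability at least $1/2$ all margins stay positive. They then diverge, and the market freezes.

If $s$ is not stable, it has an unsafe margin. By (\ref{span}) the steps of this margin are not all zero, so its walk becomes non-positive almost surely. With probability at least $1/2$, the first time that a margin becomes non-positive this happens to an unsafe one, say $(i,h)$. At that moment $y_{ih}\geq y_{ig_i}$, and all margins of $s$ exceed $-2\ell$. The same bound then holds for the profile $s'$ in which $i$ plays $h$. We are back in the initial situation with $s'$ in place of $s$, and $W(s')>W(s)$ by (\ref{up}).

The procedure can be started at any time $t$ with $s=s(t)$, whose margins are non-negative. Since $W$ increases, it ends after at most $S^N$ stages. The probability of freezing, conditioned on any history up to time $t$, is thus at least $(p_*/2)^{S^N}$. By L\'evy's zero--one law \cite{Dur}, this conditional probability converges almost surely to the indicator of freezing. The indicator therefore equals one, which proves the first half of (I). Of the payoff we have used only the bound on $F'$, the size of $c_N$ and the existence of an interval of constant sign.

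Statement (II) follows from the same construction, without (\ref{up}). If a stable profile exists, the valuations can be steered from any $p(0)$ to a point where its margins exceed $D$, and the market then freezes with probability at least $1/2$. If none exists, every profile has a margin with non-positive drift, whose walk cannot tend to $+\infty$.

For the second half of (I), assume (\ref{above}) and put $f=F/\epsilon$. Then $|f(A)|\leq(1+|A|)^3$ and $\E[Af(A)]=-\gamma$. Moreover $\gamma<3$, and (\ref{above}) makes $\gamma\sqrt\alpha$ larger than any required constant. For a set $U$ of agents define
\begin{align}
\Omega^\mu&=\frac1{S\sqrt N}\sum_{i,g}a_{ig}^\mu,\nonumber\\
B^\mu&=\frac1{\sqrt N}\sum_{i\in U}\Big(a_{ig_i}^\mu-\frac1S\sum_ga_{ig}^\mu\Big).
\end{align}
Apply (\ref{one}) to the family, indexed by $s$,
\begin{equation}
X=(A-\Omega)f(A)+\theta(1+|A|)^4,\quad\theta=\gamma/128 .
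\end{equation}
The term $-A^4$ ensures that $X\leq C(1+\Omega^4)$, a bound independent of $s$. Also $\E X\leq-(1-1/S)\gamma+32\theta\leq-\gamma/4$. Hence $\ovl X\leq-\gamma/8$ for all $s$.

Next, $|Bf(A)|\leq\theta(1+|A|)^4+\theta^{-3}B^4$. We have $B^2\leq4|U|^2/N$, and $\ovl{B^2}\leq C|U|/N$ by (\ref{cov}). So for all $s$
\begin{equation}\label{neg}
\ovl{(A-\Omega-B)f(A)}\leq-\frac\gamma8+\frac{C|U|^3}{\gamma^3N^2}\leq-\frac\gamma{16},
\end{equation}
provided $|U|\leq\kappa\gamma^{4/3}N^{2/3}$. Consider the non-negative quantity
\begin{equation}
\sum_{i\notin U}\Big(\max_gp_{ig}-\frac1S\sum_gp_{ig}\Big).
\end{equation}
As long as no agent outside $U$ switches, its increment is $\sqrt N(A-\Omega-B)F(A)$. These variables are bounded, and by (\ref{neg}) their conditional means are uniformly negative, so their partial sums tend to $-\infty$. Some agent outside $U$ must then switch infinitely often. This holds for each of the finitely many admissible $U$, including the empty set, and (I) is proved.

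We turn to (III). Write $v(s)=c_Ne_s+r(s)$, and take $X=(u\cdot a^\mu)F[A^\mu(s)]$ with $u$ in the net. Then
\begin{equation}
|X|^k\leq X^2\big[\Lambda(1+|A|)\,|u\cdot a^\mu|\big]^{k-2}.
\end{equation}
Since $\E X^4\leq C$, the Cauchy--Schwarz inequality shows that (\ref{two}) applies with $b=C\Lambda$. This gives
\begin{equation}\label{r}
\|r(s)\|\leq C\delta\sqrt N\quad\text{for all }s .
\end{equation}
Let $n_{ig}(t)$ count the rounds before $t$ in which $i$ played $g$, and put
\begin{equation}
\pi_{ig}=\frac{n_{ig}(T)}T,\qquad \rho_i=\avg{\max_g|r_{ig}(s(t))|}.
\end{equation}
By (\ref{r}) and Jensen's inequality, $\sum_i\rho_i^2\leq C\delta^2N$.

A martingale with bounded increments is almost surely $o(T)$, uniformly for $t\leq T$. Applied to (\ref{dyn}), this gives
\begin{equation}\label{path}
|\sqrt N\,p_{ig}(t)-c_Nn_{ig}(t)|\leq T\rho_i+o(T)
\end{equation}
for $t\leq T$. It also gives $\sigma^2=\langle\ovl{A^\mu(s(t))^2}\rangle+o(1)$ and $\avg{A|\mu}=a^\mu\cdot\pi/\sqrt N+o(1)$. By (\ref{cov}), $\sigma^2$ has the stated value and
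\begin{equation}\label{H}
H=\|\pi\|^2/N+O(\alpha^{-1/2})+o(1).
\end{equation}

Let $c_N>0$. In each round $\max_gp_{ig}$ gains at least the increment of the strategy being played. Therefore $\sqrt N\max_gp_{ig}(T)\geq T(c_N-\rho_i)-o(T)$. Comparing with (\ref{path}),
\begin{equation}
\max_g\pi_{ig}\geq1-2\rho_i/c_N-o(1).
\end{equation}
So $1\geq\|\pi\|^2/N\geq1-C\delta/c_N-o(1)$, and (\ref{Hplus}) follows from (\ref{H}).

Let $c_N<0$. Take the strategy $g$ most used by agent $i$, and the last round $t<T$ in which it was played. For every $h$ we have $p_{ig}(t)\geq p_{ih}(t)$, while $n_{ig}(T)=n_{ig}(t)+1$ and $n_{ih}(T)\geq n_{ih}(t)$. Then (\ref{path}) yields
\begin{equation}\label{flat}
\max_g\pi_{ig}-\min_g\pi_{ig}\leq2\rho_i/|c_N|+o(1).
\end{equation}
Thus
\begin{equation}
\frac{\|\pi\|^2}N-\frac1S=\frac1N\sum_{i,g}\Big(\pi_{ig}-\frac1S\Big)^2\leq\frac{C\delta^2}{c_N^2}+o(1).
\end{equation}
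For a frozen agent the left side of (\ref{flat}) tends to one, which requires $\rho_i\geq|c_N|/2-o(1)$. This proves both parts of (\ref{Hminus}). Only the mean drift has been used, so (III) holds for the batch game of \cite{PC} as well.

One case is not fully resolved. For the unclipped payoff (\ref{cubic}) with $\epsilon>1/3$ and $N\to\infty$ at fixed $\alpha$, statement (I) excludes freezing, but (III) is empty, and we have not shown that $H$ is close to $1/S$. The obstacle is a profile aligned with one pattern, for which $A$ is of order $\sqrt N$ and the valuations jump by an amount of order $N^{3/2}$.

Only heavy tails can spoil (\ref{Hminus}), however. Split $F=F_1+F_2$, where $F_2$ is the part of $F$ on $|A|>\alpha^{1/4}$. For $F_1$ one has $\Lambda\leq C\sqrt\alpha$, so (\ref{r}) holds with $\delta=\alpha^{-1/2}$. Since $|F_2|\leq C|A|^5/\sqrt\alpha$, the part $F_2$ shifts $c_N$ by $O(\alpha^{-1/2})$. By (\ref{cov}), it adds to $v(s)$ a vector of squared norm at most $CN\ovl{A^{10}}/\alpha$. The proof of (III) used only the time average of $\|r\|^2$. It therefore holds for all $N$ with $\delta^2$ replaced by $(1+\limsup_T\avg{A^{10}})/\alpha$. We have no bound on this moment, and in view of the spikes seen at small $\alpha$ in \cite{DGMT} it may well diverge with $N$.

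To summarize, the on-line game with payoff $A-\epsilon A^3$ passes from certain to impossible freezing within $O(\alpha^{-1/2})$ of $\epsilon=1/3$, for any number of strategies and any initial valuations. For payoffs of at most linear growth, the sign of the single average $\E[AF(A)]$ decides the regime at large $\alpha$. Several questions remain open: the time needed to freeze, for which our argument gives no useful bound; the point inside the window at which stable profiles disappear; the statistics of spikes in the contrarian regime; and the behavior at small $\alpha$, where the steering property (\ref{span}) fails.

\end{document}
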